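# The Capacity of Quickest Change Detection under Arbitrary Nuisance Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monitored signal may undergo nuisance changes, which should be ignored, before and after the critical change that is to be detected. We determine the first-order minimax detection delay when the nuisance state is only known to follow some path in a given closed, shift-invariant set. No mixing, symmetry or concatenation property is required of this set. If the average run length to false alarm must be at least $\gamma$, the optimal worst-case delay is asymptotic to $(\log\gamma)/C$. The capacity $C$ is the smallest Kullback–Leibler rate between stationary mixtures of post-change and pre-change paths. A strong converse holds, and one recursive rule, designed from the pre-change model alone, attains the bound for every post-change model. If $C=0$, no rule does essentially better than ignoring the data. We then evaluate the cost of the nuisance. A sublinear number of nuisance changes costs no capacity. Changes at least $L$ samples apart cost order $L^{-1/2}$, $L^{-1}\log L$ or $L^{-1}$, or an exponentially small amount, depending on which densities are closest. A Gaussian drift of slope $\delta$ costs order $\delta^{2/3}$.

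## I. Introduction

In quickest change detection (QCD), the distribution of a data stream changes at an unknown time. An observer must raise an alarm soon after the change while rarely doing so before it. If the observations are i.i.d. with known density $f$ before the change and $g$ after it, Page's CuSum rule [1] is optimal for Lorden's worst-case criterion [2], [3]. When the average run length (ARL) to false alarm must be at least $\gamma$, its delay is asymptotic to $(\log\gamma)/D(g\|f)$.

Real signals also change for harmless reasons. Lau and Tay [4] called these *nuisance changes*. Their example is a bearing whose vibration depends on the motor load as well as on whether the bearing has failed, and their model allows one nuisance change between two known states. A load, however, rises and falls many times, to levels not known in advance, and a sensor drifts continuously. What is usually known is a constraint on how the nuisance can move.

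This raises three questions. When can the critical change be detected at all? What replaces $D(g\|f)$? How much does the nuisance cost? Under a regularity condition on the densities, we answer the first two for every closed time-invariant constraint. We answer the third for three standard constraints.

### A. Related Work

Earlier work falls into three groups.

The first treats particular time structures. These include one nuisance change [4], a confusing change [5], transient post-change phases [6] and periodic processes [7]. The upper and lower delay bounds in [5] differ by a factor of up to two. The optimality statement in [4] needs an ordering of four divergences, and its delay bound can fail (see Remark 2). Lai's general bounds [8] assume a known pre-change law.

The second group treats uncertainty classes. Composite i.i.d. classes are studied in [2], [9], [10]. Robust results under a least favorable pair of distributions appear in [11]–[13]. The closest recent work is by Ramdas [14]. For arbitrary i.i.d. classes, he characterizes detectability and optimal delay under fixed-time false-alarm bounds, using countable families of block bets. He also shows that without regularity the converse can fail under an ARL constraint alone. Our distributions are more regular than those in [10], [14], but they may vary in time in any way the constraint permits.

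The third group concerns fixed-sample testing of composite hypotheses. Stein exponents are known for arbitrarily varying sources [15]. They are also known for correlated families that satisfy axioms such as closure under tensor products or permutations [16], [17]. Sets of nuisance paths generally have neither closure property.

We borrow several ideas. The duality in Lemma 1 is the growth-rate duality of [18], and the superadditivity that follows from it is used as in [16]. Our stopping rule is a block version of Page's rule in the spirit of [14], [19]. The converse uses the blowing-up method [20] and the averaging argument in Misiurewicz's proof of the variational principle [21].

### B. Contributions

1. We prove that the minimax delay is $(1+o(1))(\log\gamma)/C$ for an arbitrary closed shift-invariant set of nuisance paths. The main step is a strong converse under the ARL constraint alone.
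2. We give one rule that attains this delay simultaneously for all post-change models.
3. We prove a dichotomy: the optimal delay is either logarithmic in $\gamma$ or equal to $\gamma$ up to rounding.
4. We determine how much capacity is lost to rare changes, recurring changes and drift.

Section II sets up the problem, and Section III gives the rule and the main theorem. Section IV evaluates the capacity, and Section V concludes. The longer proofs are in the appendices.

*Notations:* Logarithms are natural. $D$ denotes Kullback–Leibler (KL) divergence, $H$ denotes entropy, and $P\varphi=\int\varphi\,dP$. Paths are written in bold, and a *word* is the restriction of a path to a finite interval. For a path or word $\mathbf s$, we write $f_{\mathbf s}$ for the product $f_{s_1}\otimes\cdots\otimes f_{s_n}$, with $n$ clear from the context.

## II. Problem Formulation

Observations take values in a space $\mathcal X$ with a countably generated $\sigma$-algebra and a $\sigma$-finite measure $\mu$.

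The *pre-change model* consists of a compact metric space $\mathcal S$ of nuisance states, densities $(f_s)_{s\in\mathcal S}$, and a nonempty closed shift-invariant set $\Omega\subseteq\mathcal S^{\mathbb Z}$ of admissible paths. The *post-change model* $(\mathcal U,(g_u),\Xi)$ has the same form.

The paths $\mathbf s\in\Omega$ and $\mathbf u\in\Xi$ and the critical change point $\nu_c\ge1$ are deterministic and unknown. The observations $X_1,X_2,\ldots$ are independent, with
$$X_t\sim f_{s_t}\quad(t<\nu_c),\qquad X_t\sim g_{u_t}\quad(t\ge\nu_c).$$
We write $\mathbb P_{\mathbf s,\mathbf u,\nu_c}$ for their law, and $\mathbb P_{\mathbf s}$ for the law when there is no critical change.

The model of [4] has $\mathcal S=\mathcal U=\{0,1\}$ and nondecreasing paths. Constant paths describe an unknown parameter, and the set of all paths describes an arbitrarily varying nuisance. Other examples are minimum dwell times, bounded drift, monotone wear, periodic loads of unknown phase, and orbits of a dynamical system with an unknown initial state.

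The following assumption is in force throughout.

**Assumption 1.** The densities $f_s(x)$ and $g_u(x)$ are positive and continuous in $s$ and $u$. Moreover:

(a) $\int g^*(1+M)\,d\mu<\infty$, where $g^*=\max_u g_u$ and $M=\max_{u,s}|\log(g_u/f_s)|$.

(b) For some $a>0$, $\int f_s^{1+a}f_v^{-a}\,d\mu\to1$ uniformly as $\operatorname{dist}(s,v)\to0$.

For finite state sets, (a) and (b) hold whenever all $D(g_u\|f_s)$ and $D(g_u\|g_{u'})$ are finite. They also hold in an exponential family when the parameters range over a compact subset of the interior of the natural parameter space. By (a), $K_0=\max_{u,s}D(g_u\|f_s)$ is finite. By Scheffé's lemma, the densities are $L^1$-continuous in the state.

For a stopping time $\tau\ge1$ of the filtration $\mathcal F_t=\sigma(X_1,\ldots,X_t)$, define
$$\mathrm{ARL}(\tau)=\inf_{\mathbf s\in\Omega}\mathbb E_{\mathbf s}\tau,\qquad
\mathrm{WADD}(\tau)=\sup_{\mathbf s,\mathbf u,\nu_c}\operatorname{ess\,sup}\ \mathbb E_{\mathbf s,\mathbf u,\nu_c}\big[(\tau-\nu_c+1)^+\mid\mathcal F_{\nu_c-1}\big].$$
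The quantity to be determined is
$$W(\gamma)=\inf\{\mathrm{WADD}(\tau):\mathrm{ARL}(\tau)\ge\gamma\}.$$

Since the densities are positive, the essential supremum does not depend on $\mathbf s$. Hence, when $\Xi=\Omega$, requiring $\mathbf u=\mathbf s$ as in [4] gives the same problem. Randomized rules are covered by appending an independent uniform variable to each observation.

We also treat detection within a deadline. Call $\tau$ *$(n,\beta)$-prompt* if, for all $\mathbf s,\mathbf u,\nu_c$,
$$\mathbb P_{\mathbf s,\mathbf u,\nu_c}(\tau<\nu_c+n\mid\mathcal F_{\nu_c-1})\ge\beta\quad\text{a.s.}$$
Let $\Gamma(n,\beta)$ be the supremum of $\mathrm{ARL}(\tau)$ over all $(n,\beta)$-prompt stopping times.

## III. Test Statistic for QCD with Nuisance Dynamics

### A. The Capacity

For priors $\pi$ on $\Omega$ and $\alpha$ on $\Xi$, let $P_n^\pi=\int f_{\mathbf s}\,\pi(d\mathbf s)$ and $Q_n^\alpha=\int g_{\mathbf u}\,\alpha(d\mathbf u)$ be the mixtures on $\mathcal X^n$. Define
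$$D_n=\inf_{\alpha,\pi}D(Q_n^\alpha\|P_n^\pi),\qquad C=\sup_n\frac{D_n}{n}\le K_0.$$
The Donsker–Varadhan inequality gives, for every $\varphi$ that is bounded or integrable uniformly over the $g_{\mathbf u}$,
$$D_n\ge\inf_{\mathbf u\in\Xi}g_{\mathbf u}\varphi-\log\sup_{\mathbf s\in\Omega}f_{\mathbf s}e^{\varphi}.\tag{1}$$

Fix increasing finite algebras $\mathcal A_1\subseteq\mathcal A_2\subseteq\cdots$ that generate the $\sigma$-algebra of $\mathcal X$. A *score of length $m$* is a rational-valued function $\varphi$ on $\mathcal X^m$ that is $\mathcal A_i^{\otimes m}$-measurable for some $i$ and satisfies $f_{\mathbf s}e^\varphi\le1$ for all $\mathbf s\in\Omega$. There are countably many scores, and they depend only on the pre-change model.

**Lemma 1.** We have $D_m=\sup_\varphi\min_{\mathbf u\in\Xi}g_{\mathbf u}\varphi$, where $\varphi$ ranges over the scores of length $m$. Consequently $D_{m+n}\ge D_m+D_n$ and $C=\lim_n D_n/n$.

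**Proposition 1.** There are shift-invariant priors $\alpha,\pi$ such that $D(Q_n^\alpha\|P_n^\pi)\le nC$ for every $n$. Thus $C$ is the minimum KL rate between stationary mixtures.

*Proof:* See Appendix A for both statements.

### B. A Universal Stopping Time

Enumerate the scores as $\varphi_1,\varphi_2,\ldots$, with lengths $m_1,m_2,\ldots$. For each $j$, run the block CuSum statistic
$$R_j(0)=0,\qquad R_j(k)=R_j(k-1)^++\varphi_j(X_{(k-1)m_j+1},\ldots,X_{km_j}).$$
Let $J_\gamma\to\infty$ as $\gamma\to\infty$, as slowly as desired, and put $b_j=\log(2\gamma j(j+1))$. Define
$$\tau_\gamma=\inf\{km_j:\ k\ge1,\ j\le J_\gamma,\ R_j(k)\ge b_j\}.$$

**Proposition 2.** For all $\mathbf s\in\Omega$ and $t\ge1$, $\mathbb P_{\mathbf s}(\tau_\gamma=t)\le1/(2\gamma)$, and $\mathrm{ARL}(\tau_\gamma)\ge\gamma$. For every post-change model with $C>0$,
$$\mathrm{WADD}(\tau_\gamma)\le(C^{-1}+o(1))\log\gamma.$$
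If $0<\kappa'<C$, $\beta<1$ and $\gamma=e^{\kappa'n}$, then $\tau_\gamma$ is $(n,\beta)$-prompt for all large $n$.

*Proof:* The statistic $R_j(k)$ is the largest sum of the last $i$ block scores, over $1\le i\le k$. Under $\mathbb P_{\mathbf s}$, the exponentials of these sums form a nonnegative supermartingale in $i$. Ville's inequality gives $\mathbb P_{\mathbf s}(R_j(k)\ge b_j)\le e^{-b_j}$. Summing over $j$ proves the first bound. It follows that $\mathbb E_{\mathbf s}\tau_\gamma\ge\sum_{t\ge0}(1-t/(2\gamma))^+\ge\gamma$.

Given $0<\kappa<C$, Lemma 1 provides $j$ with $\min_{\mathbf u}g_{\mathbf u}\varphi_j\ge\kappa m_j$. For large $\gamma$ we have $j\le J_\gamma$. Fewer than $m_j$ post-change samples precede the first complete post-change block. From that block on, $R_j$ dominates a sum of independent bounded terms with means at least $\kappa m_j$, and these terms are independent of $\mathcal F_{\nu_c-1}$. Optional stopping gives
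$$\mathrm{WADD}(\tau_\gamma)\le m_j+\frac{b_j+\|\varphi_j\|_\infty}{\kappa}.$$
Let $\gamma\to\infty$ and then $\kappa\uparrow C$. For promptness, take $\kappa>\kappa'$ and apply Chebyshev's inequality to the same sum. ∎

### C. Asymptotic Optimality

The usual lower bounds fix one pre-change law and one post-change law. Here $C$ can be smaller than the divergence rate of every pair of paths, so mixtures are needed. Three obstacles then appear.

- The words that make a mixture hard may not be repeatable, and the ARL hardly penalizes false alarms on words that seldom occur.
- The detector may learn from the past what the nuisance will do next.
- The ARL is a mean, so a very rare event can make it large.

The next result shows that none of these effects helps the detector at first order.

**Proposition 3 (strong converse).** For every $\beta\in(0,1)$,
$$\limsup_{n\to\infty}\frac1n\log\Gamma(n,\beta)\le C.$$

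*Proof:* See Appendix B.

**Theorem 1.** Suppose that Assumption 1 holds.

(i) If $C>0$, then as $\gamma\to\infty$,
$$W(\gamma)=(1+o(1))\frac{\log\gamma}{C}.$$
The rule $\tau_\gamma$, which does not depend on the post-change model, attains this delay.

(ii) For every $\beta\in(0,1)$, $n^{-1}\log\Gamma(n,\beta)\to C$.

(iii) $C=0$ if and only if some mixture of pre-change paths and some mixture of post-change paths give the same law to the whole observation sequence. In that case $\gamma\le W(\gamma)\le\lceil\gamma\rceil$ for all $\gamma\ge1$.

*Proof:* Part (ii) follows from Propositions 2 and 3, together with $\Gamma\ge1$ when $C=0$.

For (i), suppose that $\mathrm{ARL}(\tau)\ge\gamma$ and $\mathrm{WADD}(\tau)=d<\infty$. Fix $\varepsilon>0$, and put $n=\lceil(1+\varepsilon)d\rceil$ and $\beta=\varepsilon/(1+\varepsilon)$. By Markov's inequality $\tau$ is $(n,\beta)$-prompt, so $\gamma\le\Gamma(n,\beta)$. Since $\Gamma$ is nondecreasing in $n$, Proposition 3 forces $n\to\infty$ and $\log\gamma\le(C+o(1))n$. Letting $\varepsilon\downarrow0$ gives the lower bound. Proposition 2 gives the upper bound.

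For (iii), equal mixtures give $D_n=0$ for all $n$. Conversely, if $C=0$, the two mixtures in Proposition 1 coincide. The mean of any $\tau$ under their common law is at least $\mathrm{ARL}(\tau)$. Taking $\nu_c=1$ shows that it is also at most $\mathrm{WADD}(\tau)$. Hence $W(\gamma)\ge\gamma$, and the constant rule $\tau=\lceil\gamma\rceil$ gives the other inequality. ∎

**Remark 1.** If $\mathcal S$ is finite, part (i) also holds for Pollak's criterion [22], $\sup_{\mathbf s,\mathbf u,\nu_c}\mathbb E_{\mathbf s,\mathbf u,\nu_c}[\tau-\nu_c+1\mid\tau\ge\nu_c]$, with $\mathbf s$ and $\mathbf u$ ranging independently. This is proved at the end of Appendix B.

## IV. The Cost of Nuisance Changes

Let $I=\min_{u,s}D(g_u\|f_s)$. If all constant paths are admissible, then $C\le I$, and $I-C$ is the capacity lost because the nuisance can move.

Upper bounds on $C$ come from concatenation. Suppose that $Q$ and $P$ are mixtures over finite sets of words of length $N$, and that all concatenations within each set are admissible. Concatenating independently drawn words gives
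$$C\le D(Q\|P)/N.\tag{2}$$

A similar argument makes $C$ computable for many finite-state models. Suppose that the state sets are finite and that, in each model, any two words can be joined through exactly $r$ intermediate states. By the chain rule and convexity, each intermediate position adds at most $K_0$ to the divergence. Therefore
$$\frac{D_n}{n}\le C\le\frac{D_n+rK_0}{n+r}.$$
For unconstrained paths $r=0$, and we recover the known exponent $C=D_1$ between convex hulls [15].

### A. Rare Nuisance Changes

**Corollary 1.** Suppose that $\Omega$ and $\Xi$ contain all constant paths. Suppose also that their words of length $n$ contain $o(n)$ changes of state, uniformly. Then $C=I$.

*Proof:* See Appendix C.

The nuisance levels may be unknown and may range over a continuum. In the model of [4], with pre-change densities $f,f_n$ and post-change densities $g,g_n$, we obtain
$$C=\min\{D(g\|f),\,D(g\|f_n),\,D(g_n\|f),\,D(g_n\|f_n)\},$$
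with no ordering condition on the four divergences. In the model of [5], $\tau_\gamma$ removes the factor of up to two from the upper bound.

**Remark 2.** Theorem 3 of [4] asserts the delay bound $(I^{-1}+o(1))b$ for a window-limited rule with threshold $b$. That rule uses a single post-change density on each window, and the bound can fail.

Take $f=\mathcal N(0,1)$, $f_n=\mathcal N(\vartheta,1)$, $g=\mathcal N(0,\sigma^2)$ and $g_n=\mathcal N(\vartheta,\sigma^2)$, with $\sigma\ne1$ and $\vartheta^2>2\sigma^2I$. Let the critical change occur at time $1$ and the nuisance change at time $\lfloor b/(2I)\rfloor$. Bound the denominator of the statistic below by the likelihood of the true nuisance path. Each of the two log-statistics is then at most a sum of independent terms, with mean $I$ on one side of the nuisance change and mean $I-\vartheta^2/(2\sigma^2)<0$ on the other. By the strong law of large numbers, the delay is at least $(3/2-o(1))b/I$. No result of [4] is used in this paper.

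### B. Recurring Nuisance Changes

Let $\mathcal S$ and $\mathcal U$ be finite, with the $f_s$ distinct and the $g_u$ distinct. Let $\Omega$ and $\Xi$ consist of all paths that stay in each visited state for at least $L$ samples, and write $C_L$ for the capacity. Call a pair $(u,s)$ *critical* if $D(g_u\|f_s)=I$.

**Theorem 2.** Suppose that, for some $c_0>0$, $\exp(c_0|\log(g_u/f_s)|)$ is integrable under $g_u$ for all $u,s$. As $L\to\infty$:

(i) If some $u$ belongs to two critical pairs, then $I-C_L=\Theta(L^{-1/2})$.

(ii) If no $u$ does, but some $s$ does, then $I-C_L=(1+o(1))L^{-1}\log L$.

(iii) If no state belongs to two critical pairs, then $I-C_L=O(L^{-1})$. The order is exactly $L^{-1}$ if two critical pairs have different likelihood ratios $g_u/f_s$.

(iv) If there is only one critical pair, then $I-C_L=O(e^{-cL})$ for some $c>0$.

*Proof:* See Appendix C.

Each case has an interpretation. In (i), the pre-change nuisance imitates the random fluctuations of the post-change data. In (ii), the detector pays $\log L$ nats to locate each nuisance change. In (iii), both hypotheses must locate it, and the two costs cancel up to a constant. The Gaussian model in Remark 2 belongs to case (iii).

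### C. Sensor Drift

**Proposition 4.** Let $f_s=\mathcal N(s,1)$ and $g_u=\mathcal N(u,\sigma^2)$, with $\sigma^2>1$ and $s,u\in[-1,1]$. Let the admissible paths be those whose increments are at most $\delta$ in absolute value. Then $I-C=\Theta(\delta^{2/3})$ as $\delta\to0$.

*Proof:* See Appendix C.

## V. Discussions and Conclusions

One number, the capacity $C$, decides whether a critical change can be detected through a moving nuisance. It also gives the first-order delay and the exponent of detection within a deadline. The converse uses only a mean constraint on false alarms, whereas $\tau_\gamma$ bounds the false-alarm probability at every time. The two requirements therefore have the same first-order cost. Knowing the post-change model does not improve the first-order delay, and neither does predicting the nuisance from the past.

The main theorem is a first-order result, and its proof gives no rate of convergence. The universal rule may need very large $\gamma$ before it is competitive. With a known post-change model, one would use a single well-chosen score. We have not treated observations that remain dependent given the nuisance path, or a nuisance that reacts to the data. The leading constants in Theorem 2(i), Theorem 2(iii) and Proposition 4 are also not determined here.

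## Appendix A: Proofs of Lemma 1 and Proposition 1

*Proof of Lemma 1:* Let $\Phi$ be the vector space of real functions that are $\mathcal A_i^{\otimes m}$-measurable for some $i$. Divergence is the increasing limit of its restrictions to generating finite algebras [23], so
$$D(Q\|P)=\sup_{\varphi\in\Phi}\{Q\varphi-Pe^\varphi+1\}.\tag{3}$$
For $Q=Q_m^\alpha$ and $P=P_m^\pi$, the expression in braces is concave in $\varphi$. It is affine and weakly continuous in $(\alpha,\pi)$, which ranges over a compact convex set. Fan's minimax theorem [24] therefore allows the infimum and supremum to be exchanged:
$$D_m=\sup_{\varphi\in\Phi}\Big\{\min_{\mathbf u}g_{\mathbf u}\varphi-\max_{\mathbf s}f_{\mathbf s}e^\varphi+1\Big\}.$$
The best constant to add to $\varphi$ is the one that makes $\max_{\mathbf s}f_{\mathbf s}e^\varphi=1$. Rounding the values of $\varphi$ down to rationals loses arbitrarily little. This proves the formula.

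By shift invariance and independence, the sum of two scores on consecutive blocks is a score. This gives superadditivity, and Fekete's lemma gives the limit. ∎

*Proof of Proposition 1:* Fix $N$, and choose $Q=Q_N^\alpha$ and $P=P_N^\pi$ with $D(Q\|P)\le NC+1$. Draw $X_1^N$ from $Q$, and then draw a path $\mathbf S$ from the posterior that $\pi$ assigns to these data. The joint law is
$$\Lambda(d\mathbf s,dx)=\frac{dQ}{dP}(x)\,\pi(d\mathbf s)f_{\mathbf s}(dx).\tag{4}$$
Its divergence from $\pi(d\mathbf s)f_{\mathbf s}(dx)$ is $D(Q\|P)$.

For an interval $A\subseteq[1,N]$, put
$$J(A)=\mathbb E\,D\Big(\Lambda(X_A\in\cdot\mid\mathbf S)\,\Big\|\,\bigotimes_{t\in A}f_{S_t}\Big).$$
The chain rule gives $J([1,N])\le NC+1$. The function $J$ is nonnegative, and it is superadditive over disjoint intervals because the reference measure is a product. The intervals of length $n$ fall into $n$ families of disjoint intervals. Their $J$-values therefore sum to at most $n(NC+1)$.

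Let $\pi'$ be the law of $\mathbf S$. By convexity, $J(A)$ bounds the divergence between the $\alpha$-mixture and the $\pi'$-mixture on $A$. Average $\alpha$ and $\pi'$ over the shifts by $0,\ldots,N-1$. By joint convexity, the averaged priors have $n$-sample divergence at most
$$\frac{n(NC+1)+n^2K_0}{N}.$$
The second term accounts for intervals that extend beyond $N$. Any weak limit point as $N\to\infty$ is a pair of shift-invariant priors. By (3), divergence is lower semicontinuous in the priors, which proves the claim. ∎

## Appendix B: Proof of Proposition 3

Fix $\beta,\varepsilon\in(0,1)$. Every condition of the form "for large $n$" below is uniform over tests and stopping times.

Call a measurable $\psi:\mathcal X^n\to[0,1]$ *powerful* if $g_{\mathbf u}\psi\ge\beta$ for all $\mathbf u\in\Xi$. We use the following consequence of data processing, valid for $0\le\psi\le1$:
$$P\psi\ge\exp\Big(-\frac{D(Q\|P)+\log2}{Q\psi}\Big).\tag{5}$$
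For a finite partition $\mathcal Z$ of $\mathcal X$, we write $f_s(z)$ for the probability of the cell $z$ and $f_s(\cdot\mid z)$ for the conditional law. The same notation is used for $g_u$ and for products.

### A. Reduction to a Finite Alphabet

**Lemma B.1.** For every $\eta>0$ there is a finite partition $\mathcal Z$, with cells of positive measure, such that $\Delta(u,z)=\sup_sD(g_u(\cdot\mid z)\|f_s(\cdot\mid z))$ satisfies
$$\sum_zg_u(z)\Delta(u,z)\le\eta\quad\text{for all }u.$$

*Proof:* The map $x\mapsto\big((u,s)\mapsto\log(g_u(x)/f_s(x))\big)$ is measurable into the separable Banach space of continuous functions on $\mathcal U\times\mathcal S$. Partition that space into countably many Borel sets of diameter at most $\eta/2$, and pull the partition back to $\mathcal X$. On each cell, the log-ratio of the conditional densities is at most $\eta/2$, so $\Delta\le\eta/2$.

Keep finitely many cells and merge the others into one cell $z_0$. Then
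$$g_u(z_0)\Delta(u,z_0)\le\int_{z_0}g^*M\,d\mu+g_u(z_0)\log\frac1{g_u(z_0)}.$$
By Assumption 1(a), this is at most $\eta/2$ for all $u$ once enough cells are kept. Null cells can be absorbed into any other cell. ∎

**Lemma B.2.** There are a finite partition $\mathcal Z$ and $\theta>0$ with the following property. For large $n$ and every powerful $\psi$, some $B\subseteq\mathcal Z^n$ satisfies
$$g_{\mathbf u}(B)\ge1-e^{-\theta n}\quad(\mathbf u\in\Xi),\qquad f_{\mathbf s}(B)\le e^{2\varepsilon n}f_{\mathbf s}\psi\quad(\mathbf s\in\mathcal S^n).$$

*Proof:* Apply Lemma B.1 with $\eta=\varepsilon\beta^2/16$. Let $B_0$ consist of the $\mathbf z\in\mathcal Z^n$ such that, for some $\mathbf u\in\Xi$,
$$g_{\mathbf u}(\psi\mid\mathbf z)\ge\beta/2\qquad\text{and}\qquad\sum_t\Delta(u_t,z_t)\le4\eta n/\beta.$$
Under $g_{\mathbf u}$, the first condition holds with probability at least $\beta/2$, and the second fails with probability at most $\beta/4$. Hence $g_{\mathbf u}(B_0)\ge\beta/4$.

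For $\mathbf z\in B_0$ and any $\mathbf s$, inequality (5) gives
$$f_{\mathbf s}(\psi\mid\mathbf z)\ge\exp\big(-\varepsilon n/2-(2/\beta)\log2\big)\ge e^{-\varepsilon n}$$
for large $n$. Thus $f_{\mathbf s}(B_0)\le e^{\varepsilon n}f_{\mathbf s}\psi$.

Let $p_0=\min_{s,z}f_s(z)>0$. Choose $r\in(0,1/2)$ with $h(r)+r\log(1/p_0)\le\varepsilon$, where $h$ is the binary entropy. Let $B$ be the set of points within Hamming distance $rn$ of $B_0$. The Hamming ball about $\mathbf z$ has $f_{\mathbf s}$-probability at most
$$f_{\mathbf s}(\mathbf z)\sum_{j\le rn}\binom njp_0^{-j}\le e^{\varepsilon n}f_{\mathbf s}(\mathbf z).$$
This proves the bound on $f_{\mathbf s}(B)$.

By McDiarmid's inequality [25], under any product measure, the Hamming distance to $B_0$ exceeds its mean by $y$ with probability at most $e^{-2y^2/n}$. The same bound holds for the lower tail. Since $g_{\mathbf u}(B_0)\ge\beta/4$, the lower tail shows that the mean is at most $\sqrt{(n/2)\log(4/\beta)}$. The upper tail then gives $g_{\mathbf u}(B^c)\le e^{-r^2n}$ for large $n$. Take $\theta=r^2$. ∎

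### B. A Stationary Least Favorable Nuisance

Fix $\mathcal Z$ and $\theta$ as in Lemma B.2, and set
$$\rho=\frac{\varepsilon}{4(C+3\varepsilon)}.$$
Choose $r_0>0$ so small that $\operatorname{dist}(s,v)\le r_0$ implies
$$\max_z\Big|\log\frac{f_s(z)}{f_v(z)}\Big|\le\varepsilon,\qquad\int f_s^{1+a}f_v^{-a}\,d\mu\le e^{a\rho\theta/4}.\tag{6}$$
Let $\mathcal V$ be a finite $r_0$-net of $\mathcal S$.

**Lemma B.3.** There is a stationary process $(S_t,V_t,Z_t)_{t\in\mathbb Z}$ with $\mathbf S\in\Omega$, $V_t\in\mathcal V$, $Z_t\in\mathcal Z$ and $\operatorname{dist}(S_t,V_t)\le r_0$, such that for every $n$:

(a) The law of $Z_1^n$ is a mixture of the quantized laws $g_{\mathbf u}$, $\mathbf u\in\Xi$.

(b) The function $c_n(\mathbf v)=D\big(\mathbb P(Z_1^n\in\cdot\mid V_1^n=\mathbf v)\,\|\,f_{\mathbf v}\big)$ satisfies $\mathbb E\,c_n(V_1^n)\le n(C+\varepsilon)$.

*Proof:* Take the joint law (4) at horizon $N$. Let $Z_t$ be the cell of $X_t$, and let $V_t$ be a nearest point of $\mathcal V$ to $S_t$. Data processing and $J([1,N])\le NC+1$ give
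$$-H(Z_1^N\mid\mathbf S)-\sum_{t=1}^N\mathbb E\log f_{S_t}(Z_t)\le NC+1.$$
For an interval $A\subseteq[1,N]$, define
$$J'(A)=-H(Z_A\mid V_A)-\sum_{t\in A}\mathbb E\log f_{V_t}(Z_t).$$
Since $V_1^N$ is a function of $\mathbf S$, (6) gives $J'([1,N])\le N(C+\varepsilon)+1$.

The quantity $J'(A)$ is a conditional divergence. It is therefore nonnegative, and it is a convex continuous function of the law of $(V_A,Z_A)$. Subadditivity of conditional entropy makes it superadditive over disjoint intervals. As in Appendix A, its values on the intervals of length $n$ sum to at most $n(N(C+\varepsilon)+1)$.

Extend $Z$ by a fixed symbol outside $[1,N]$, and shift the whole process by a uniform time in $\{0,\ldots,N-1\}$. Take a weak limit point as $N\to\infty$ on the compact space $\Omega\times\mathcal V^{\mathbb Z}\times\mathcal Z^{\mathbb Z}$. The limit is stationary and retains the closed constraint $\operatorname{dist}(S_t,V_t)\le r_0$.

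Before the limit, the law of $(V_1^n,Z_1^n)$ is within $n/N$, in total variation, of its average over the intervals of length $n$ in $[1,N]$. Convexity and continuity give (b). On each such interval, the law of $Z$ is a mixture of the kind in (a), by shift invariance of $\Xi$. These mixtures form a compact convex set, so (a) holds in the limit. ∎

This process does not depend on $n$. Put $p=e^{-n(C+7\varepsilon)}$. For a test $\psi$, let $\Sigma(\psi)$ be the set of words $\mathbf v\in\mathcal V^n$ of positive probability such that

- $c_n(\mathbf v)\le n(C+3\varepsilon)$, and
- $f_{\mathbf s}\psi<p$ for some $\mathbf s\in\mathcal S^n$ with $\max_t\operatorname{dist}(s_t,v_t)\le r_0$.

These are the words of small divergence on which $\psi$ may nevertheless have a very low false-alarm probability.

**Lemma B.4.** For large $n$ and every powerful $\psi$, $\mathbb P(V_1^n\in\Sigma(\psi))\le ne^{-\theta n}$.

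*Proof:* Take $B$ from Lemma B.2. By Lemma B.3(a), $\mathbb P(Z_1^n\notin B)\le e^{-\theta n}$. By Markov's inequality, outside a set of words $\mathbf v$ of probability at most $ne^{-\theta n}$,
$$\mathbb P(Z_1^n\in B\mid V_1^n=\mathbf v)\ge1-1/n.$$
If such a word has $c_n(\mathbf v)\le n(C+3\varepsilon)$, then (5) gives $f_{\mathbf v}(B)\ge e^{-n(C+4\varepsilon)}$ for large $n$. For every $\mathbf s$ within $r_0$ of $\mathbf v$, Lemma B.2 and (6) now give
$$f_{\mathbf s}\psi\ge e^{-2\varepsilon n}f_{\mathbf s}(B)\ge e^{-3\varepsilon n}f_{\mathbf v}(B)\ge p.$$
Hence $\mathbf v\notin\Sigma(\psi)$. ∎

### C. Bounding the Run Length

Let $\tau$ be $(n,\beta)$-prompt. Divide time into blocks of length $n$, and let $S^{(k)}$ and $V^{(k)}$ be the words on block $k$.

*Step 1: a positive fraction of the blocks is hard to predict.* Define the information density, evaluated at the realized words,
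$$\iota_k=\log\frac{\mathbb P(V^{(k)}\mid V_t,\ t\le(k-1)n)}{\mathbb P(V^{(k)})}.$$
The process $V$ is stationary and finite-valued, so
$$\mathbb E\iota_k=H(V_1^n)-H(V_1^n\mid V_t,\ t\le0)=o(n).$$
Also $\mathbb E\iota_k^-\le\mathbb Ee^{-\iota_k}\le1$. Hence $\mathbb P(\iota_k>\theta n/2)\to0$ as $n\to\infty$.

Call block $k$ *good* if $c_n(V^{(k)})\le n(C+3\varepsilon)$ and $\iota_k\le\theta n/2$. By Lemma B.3(b) and Markov's inequality, the first condition has probability at least $8\rho$. A block is therefore good with probability at least $4\rho$ for large $n$.

Let $G$ be the event that, for every $K\ge1$, at least $2\rho K$ of the first $K$ blocks are good. This event depends only on $V$. The maximal ergodic inequality [26] states that a stationary nonnegative sequence $(\xi_k)$ satisfies
$$\mathbb P\Big(\sup_K\frac1K\sum_{k\le K}\xi_k>\lambda\Big)\le\frac{\mathbb E\xi_1}{\lambda}.$$
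Apply it to the indicators of the blocks that are not good, with $\lambda=1-2\rho$. This gives
$$\mathbb P(G)\ge1-\frac{1-4\rho}{1-2\rho}\ge2\rho.\tag{7}$$

*Step 2: the detector is seldom lucky.* We now discard $Z$ and generate fresh observations in two ways. Given $(\mathbf S,\mathbf V)$, the $X_t$ are independent, with densities $f_{S_t}$ under $\mathbb P$ and densities $f_{V_t}$ under $\mathbb P^\circ$.

Let $\psi_k(x)$ indicate that $\tau\le kn$ when the observed history $X_1^{(k-1)n}$ is followed by the block $x$. Promptness gives $g_{\mathbf u}\psi_k\ge\beta$ almost surely for each $\mathbf u$. Continuity in $\mathbf u$ and separability of $\Xi$ make this hold for all $\mathbf u$ simultaneously. Since all densities are positive, $\psi_k$ is thus powerful almost surely under both laws.

Call block $k$ *lucky* if it is good and $V^{(k)}\in\Sigma(\psi_k)$. This event is measurable, by continuity in $\mathbf s$.

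Under $\mathbb P^\circ$, the word $V^{(k)}$ is conditionally independent of the past observations given the past of $V$. A word that makes the block good has conditional probability at most $e^{\theta n/2}$ times its unconditional probability. By Lemma B.4, given the past of $(V,X)$, block $k$ is therefore lucky with probability at most $ne^{-\theta n/2}$.

Let $E_K$ be the event that at least $\rho K$ of the first $K$ blocks are lucky. A union bound over sets of blocks gives
$$\mathbb P^\circ(E_K)\le2^K\big(ne^{-\theta n/2}\big)^{\rho K}.$$
The likelihood ratio $Y=\prod_{t\le Kn}f_{S_t}(X_t)/f_{V_t}(X_t)$ satisfies $\mathbb E^\circ Y^{1+a}\le e^{a\rho\theta Kn/4}$ by (6). Hölder's inequality yields
$$\mathbb P(E_K)\le\exp\Big\{\frac{aK}{1+a}\Big(\log2+\rho\log n-\frac{\rho\theta n}{4}\Big)\Big\}\le e^{-K}\tag{8}$$
for large $n$, simultaneously for all $K$.

*Step 3: the remaining good blocks force a false alarm.* Call a block *exposed* if it is good but not lucky. On an exposed block, $f_{S^{(k)}}\psi_k\ge p$ by the definition of $\Sigma$. Let $N_K$ be the number of exposed blocks among the first $K$, and let $\mathcal H_k=\sigma(\mathbf S,\mathbf V,X_1^{kn})$.

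Whether block $k$ is exposed is $\mathcal H_{k-1}$-measurable. On $\{\tau>(k-1)n\}$, we have $\mathbb P(\tau\le kn\mid\mathcal H_{k-1})=f_{S^{(k)}}\psi_k$. Consequently
$$\mathbf 1\{\tau>Kn\}\,(1-p)^{-N_K}$$
is a supermartingale under $\mathbb P$ that starts at $1$. On $G\setminus E_K$ we have $N_K\ge\rho K$. Together with (8), this gives
$$\mathbb P(G\cap\{\tau>Kn\})\le e^{-K}+e^{-p\rho K}.$$
Summing over $K\ge0$, we obtain $\mathbb E[\tau\mathbf 1_G]\le n(3+1/(p\rho))$.

On the other hand, $\mathbb E[\tau\mid\mathbf S,\mathbf V]=\mathbb E_{\mathbf S}\tau\ge\mathrm{ARL}(\tau)$. Since $G$ depends only on $V$, (7) gives
$$\mathrm{ARL}(\tau)\le\frac n{2\rho}\Big(3+\frac1{p\rho}\Big)\le e^{n(C+8\varepsilon)}$$
for large $n$. As $\varepsilon$ is arbitrary, Proposition 3 follows. ∎

*Proof of Remark 1:* Pollak's delay is at most WADD, so only the lower bound needs proof. For finite $\mathcal S$, choose $r_0$ so small that $V=S$, and hence $\mathbb P=\mathbb P^\circ$.

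Redefine $\psi_k(x)$ as the probability that the block $x$ triggers an alarm, conditionally on $\mathbf S$ and on $\tau>(k-1)n$. Set $\psi_k=1$ if survival to that time has probability zero. Then $\psi_k$ depends only on $S_1^{(k-1)n}$.

If Pollak's delay is $d$, Markov's inequality makes $\psi_k$ powerful for $n$ and $\beta$ chosen as in the proof of Theorem 1. Steps 1 and 2 are unchanged. Step 3 follows from
$$\mathbb P(\tau>Kn\mid\mathbf S)=\prod_{k\le K}\big(1-f_{S^{(k)}}\psi_k\big).\qquad∎$$

## Appendix C: Proofs for Section IV

### A. Proof of Corollary 1

Constant paths give $C\le I$. For the reverse inequality, take the partition of Lemma B.1. By the chain rule, quantization lowers each $D(g_u\|f_s)$ by at most $\eta$.

For a distribution $q$ on $\mathcal Z$, let $F(q)=\min_sD(q\|f_s)$, which is a continuous function. Let $\hat q$ be the empirical distribution of a quantized block of length $m$, and put
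$$\varphi=mF(\hat q)-|\mathcal Z|\log(m+1).$$
There are at most $(m+1)^{|\mathcal Z|}$ types, and a type $q$ has probability at most $e^{-mD(q\|f_s)}$ under $f_s^{\otimes m}$. Hence $f_{\mathbf s}e^\varphi\le1$ for constant $\mathbf s$. The law of large numbers, which is uniform on a finite alphabet, gives $g_{\mathbf u}\varphi\ge m(I-2\eta)$ for all constant $\mathbf u$ once $m$ is large.

Fix such an $m$ and add $\varphi$ over $k$ consecutive blocks. Along any admissible path, only $o(k)$ blocks contain a change. Each of them alters the right side of (1) by a bounded amount. Thus $D_{km}\ge km(I-2\eta)-o(k)$, and $C\ge I-2\eta$. Let $\eta\downarrow0$. ∎

### B. Proof of Theorem 2

*Lower bounds on $C_L$.* Let $\mathbf s$ and $\mathbf u$ range over admissible words of length $n$. For positive weights with $\sum_{\mathbf u}k(\mathbf u\mid\mathbf s)\le1$, define
$$e^{\varphi}=\min_{\mathbf s}\frac{\sum_{\mathbf u}k(\mathbf u\mid\mathbf s)\,g_{\mathbf u}}{f_{\mathbf s}}.$$
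Then $f_{\mathbf s}e^\varphi\le1$ for every $\mathbf s$. Writing $\mathbb E_{\mathbf u}$ for expectation under $g_{\mathbf u}$, we get from (1)
$$D_n\ge\min_{\mathbf u}\mathbb E_{\mathbf u}\min_{\mathbf s}\Big[\log k(\mathbf u\mid\mathbf s)+\log\frac{g_{\mathbf u}}{f_{\mathbf s}}\Big].\tag{9}$$
Split $[1,n]$ into $\lceil n/L\rceil$ intervals of length at most $L$. A word changes state at most once in each interval. In particular, there are at most $(L|\mathcal U|^2)^{\lceil n/L\rceil}$ words $\mathbf u$.

For (i), take $k$ uniform. On one interval of length $l$, the sum $\sum_t\log(g_{u_t}/f_{s_t})$ is at least $lI-3\max_{s,j}|T_j(s)|$. Here $T_j(s)$ is the centered $j$th partial sum of $\log(g_{u_t}/f_s)(X_t)$. By Doob's inequality, the maximum has mean $O(\sqrt L)$. Thus $I-C_L=O(L^{-1/2})$.

In cases (ii)–(iv), each $u$ has at most one critical partner. Let $s(u)$ minimize $D(g_u\|f_s)$, and put
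$$\xi_t(s)=\log\frac{f_{s(u_t)}(X_t)}{f_s(X_t)}+D(g_{u_t}\|f_{s(u_t)})-I.$$
Then $\log(g_{\mathbf u}/f_{\mathbf s})$ equals $nI+\sum_t\xi_t(s_t)$ plus a mean-zero term that does not depend on $\mathbf s$.

If $(u_t,s)$ is critical, then $\xi_t(s)=0$. Otherwise $\xi_t(s)$ has positive mean. By the exponential moment assumption, there are constants $\zeta,\lambda>0$ such that $\mathbb E_{\mathbf u}e^{-\lambda\xi_t(s)}\le e^{-2\lambda\zeta}$ for every noncritical pair.

Let $d(\mathbf u,\mathbf s)$ count the times at which $(u_t,s_t)$ is not critical, and define
$$A=\max_{\mathbf s}\sum_{\mathbf u}e^{-\zeta d(\mathbf u,\mathbf s)},\qquad A'=\max_{\mathbf u}\sum_{\mathbf s}e^{-\lambda\zeta d(\mathbf u,\mathbf s)}.$$
Use $k=e^{-\zeta d}/A$ in (9), together with the inequality $\mathbb E\max_iY_i\le\lambda^{-1}\log\sum_i\mathbb Ee^{\lambda Y_i}$. The result is
$$D_n\ge nI-\log A-\lambda^{-1}\log A'.\tag{10}$$

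To bound $A'$, fix $\mathbf u$, one interval, and two distinct states $s,s'$. Let $d_j$ count the noncritical times in the interval for the word that switches from $s$ to $s'$ at position $j$. The words with positions $j$ and $j'$ differ at $|j-j'|$ times, and at each of these at most one of them is critical. Hence $d_j+d_{j'}\ge|j-j'|$. Choosing $j'$ to minimize $d_{j'}$ gives $d_j\ge|j-j'|/2$. Each interval therefore contributes a factor bounded independently of $L$, and $\log A'=O(\lceil n/L\rceil)$.

In case (ii), counting words gives $\log A\le\lceil n/L\rceil\log(L|\mathcal U|^2)$. In case (iii), the argument for $A'$ applies to $A$ as well. By (10), $I-C_L$ is at most $(\log L+O(1))/L$ and $O(1/L)$, respectively.

In case (iv), let $(u^*,s^*)$ be the critical pair. Then $d(\mathbf u,\mathbf s)\ge\#\{t:u_t\ne u^*\}$. A word is determined by its runs in states other than $u^*$, and every such run that does not touch an end of $[1,n]$ has length at least $L$. Hence
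$$A\le O(1)\Big(1+|\mathcal U|\sum_{l\ge L}e^{-\zeta l}\Big)^n.$$
The same reasoning applies to $A'$, and (10) proves (iv).

*Upper bounds on $C_L$.* We use (2).

For (i), let $(u,s)$ and $(u,s')$ be critical. Take $Q=g_u^{\otimes L}$ and $P=\frac12(f_s^{\otimes L}+f_{s'}^{\otimes L})$. Then
$$D(Q\|P)\le LI+\log2-\mathbb E\Big(\sum_{t\le L}\log\frac{f_{s'}(X_t)}{f_s(X_t)}\Big)^+.$$
Under $g_u$, the summands have mean zero and positive variance. By the central limit theorem, the last expectation is at least a constant times $\sqrt L$.

For (ii), let $(u,s)$ and $(u',s)$ be critical, and keep the pre-change state equal to $s$. Let the post-change path alternate between stretches of $L$ copies of $u$ and stretches of $L$ copies of $u'$. Separate consecutive stretches by $w$ positions, within which the switch occurs at a uniformly random place.

Let $G_1,\ldots,G_w$ be the possible densities on these $w$ positions, and let $\varrho=\int\sqrt{g_ug_{u'}}\,d\mu<1$. Jensen's inequality gives
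$$\mathbb E_{G_j}\log\sum_i\frac{G_i}{G_j}\le2\log\mathbb E_{G_j}\sum_i\sqrt{\frac{G_i}{G_j}}=2\log\sum_i\varrho^{|i-j|}=O(1).$$
It follows that $D\big(w^{-1}\sum_jG_j\,\|\,f_s^{\otimes w}\big)\le wI-\log w+O(1)$. Therefore
$$I-C_L\ge\frac{\log w-O(1)}{L+w}.$$
Taking $w=\lceil L/\log L\rceil$ completes (ii).

For (iii), let $(u,s)$ and $(u',s')$ be critical pairs with different likelihood ratios. In both models, alternate stretches of length $L$ in the two corresponding states. Separate the stretches by one position whose state is chosen by a fair coin. The divergence at that position is
$$D\Big(\tfrac12(g_u+g_{u'})\,\Big\|\,\tfrac12(f_s+f_{s'})\Big),$$
which is strictly less than $I$ by the equality condition in the log-sum inequality. Hence $I-C_L\ge c/(L+1)$ for some $c>0$. ∎

### C. Proof of Proposition 4

Here $I=(\sigma^2-1)/2-\log\sigma$. Put $m=\lceil\delta^{-2/3}\rceil\ge2$, and let $\Pi$ be the projection of $\mathbb R^m$ onto the orthogonal complement of the constant vectors. Define
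$$\varphi(x)=\tfrac12(1-\sigma^{-2})\|\Pi x\|^2-(m-1)\log\sigma.$$
Gaussian integration gives $g_{\mathbf u}\varphi\ge(m-1)I$ and
$$\log f_{\mathbf s}e^\varphi=\tfrac12(\sigma^2-1)\|\Pi\mathbf s\|^2\le\tfrac12(\sigma^2-1)\delta^2m^3=O(1).$$
By (1), $C\ge D_m/m\ge I-O(1/m)$.

For the other direction, let $v_t=\sqrt{2/m}\,\sin(\pi t/m)$ for $1\le t\le m$. This is a unit vector. Take the post-change word $\mathbf u=0$, and take the pre-change word $\pm c\mathbf v$ with a fair random sign. For $0<c\le1/(\sqrt2\pi)$, all concatenations of these words are admissible. With $Y$ standard normal,
$$D(Q\|P)=mI+\frac{c^2}2-\mathbb E\log\cosh(c\sigma Y)=mI-\frac{c^2(\sigma^2-1)}2+O(c^4).$$
Fix $c$ small enough that the correction to $mI$ is negative. Then (2) gives $I-C\ge c'/m$ for some $c'>0$ that does not depend on $\delta$. ∎
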